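\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F_2}
\newcommand{\rt}[1]{\langle #1\rangle}

\begin{document}

\title[Morava $K$-theory of real Grassmannians]{Computing the Morava $K$-theory of real Grassmannians using flags and a circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuhn and Lloyd used chromatic fixed point theory to compute the dimension of $K(n)^*(\Gr_d(\R^m))$ when $m\le 2^{n+1}$, and to bound it from below for larger $m$. We give short proofs of both theorems that stay at the single height $n$. The first follows from the splitting principle, and the second from counting cells for a circle action.

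By a separate argument, we then show that their lower bound is always attained, as they conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gr_d(\R^m)$ be the manifold of $d$-planes in $\R^m$, with $0\le d\le m$. Its mod 2 cohomology has total dimension $\binom md$. Here we are concerned with its Morava $K$-theory $K(n)^*$ at the prime 2, where $K(0)=H\Q$. For a finite complex $X$, put $k_n(X)=\dim_{K(n)_*}K(n)^*(X)$. We write AHSS for the Atiyah--Hirzebruch spectral sequence, and $H^*$ for mod 2 cohomology.

\subsection{Results proved using flags and a circle action}

The main results of Kuhn and Lloyd \cite[Theorems 1.1 and 1.2]{KL} are the following. Both hold for all $n\ge0$.

\begin{thm}\label{collapse}
For $m\le 2^{n+1}$, one has $k_n(\Gr_d(\R^m))=\binom md$, and the AHSS collapses at $E_2$.
\end{thm}

\begin{thm}\label{lower}
Suppose that $m=2^{n+1}-\epsilon+2l$, where $\epsilon\in\{0,1\}$ and $l\ge0$. Then
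\[
k_n(\Gr_d(\R^m))\ \ge\ \sum_{i=0}^{\lfloor d/2\rfloor}\binom{2^{n+1}-\epsilon}{d-2i}\binom li .
\]
\end{thm}

Their proofs rest on the inequality $k_n(X)\ge k_{n-1}(X^C)$ for cyclic 2-groups $C$. This combines two substantial results: the chromatic Smith theorem of \cite{six}, and the theorem of \cite{KL2} that turns statements about acyclicity into inequalities of dimensions.

We use neither. Theorem \ref{collapse} is evident for projective spaces, and a flag manifold carries it from them to Grassmannians. For Theorem \ref{lower} we let the whole circle act. Its fixed points can be compared with the ambient space at the same height, because $k_n(\R P^{2r-1})$ stays bounded as $r$ grows. The complete proofs are in \S\ref{proofs}, and use nothing from later sections.

\subsection{Results about the $Q_n$-homology of the Grassmannians}

Let $Q_n$ be the $n$th Milnor primitive, and let $k_{Q_n}(X)$ be the total dimension of the homology of $(H^*(X),Q_n)$. The rest of the paper proves Conjectures 1.3 and 1.7 of \cite{KL}, whose case $n=0$ is classical. The case $d=2$ is \cite[Theorem 1.8]{KL}.

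\begin{thm}\label{equality}
Let $n\ge1$, and let $m$ be as in Theorem \ref{lower}. Then $k_n(\Gr_d(\R^m))$ and $k_{Q_n}(\Gr_d(\R^m))$ both equal the sum in that theorem. In particular, the AHSS collapses at $E_{2^{n+1}}$.
\end{thm}

This takes more work. We bound an equivariant version of $Q_n$-homology in \S\ref{equivariant}, treat odd $m$ in \S\ref{odd}, and deduce the even case in \S\ref{even}.

\subsection{Comparison with other work}

Balderrama and Kuhn \cite{BK} gave an elementary proof of the chromatic Smith theorem, using Morava $E$-theory and Landweber exactness. This shortens one input to \cite{KL}, but the passage from acyclicity to dimensions is still needed. As reported in \cite{KL}, Lloyd's thesis shows by Schubert calculus that $Q_n$ acts trivially in the range of Theorem \ref{collapse}, which accounts for the first differential.

Our tools are old. Computing in a real Grassmannian by way of a flag manifold goes back to Borel \cite{Bo}; see also Hiller \cite{Hi}. Proposition \ref{circle} is a form of Borel's localization theorem. Versions of that theorem for $K(n)$ appear in \cite[\S6.4]{BGH} and \cite[\S3]{BP}, so we claim no novelty for the inequality, though we prove the case we need by a direct count. He \cite{He} used torus localization to study the rational cohomology of real Grassmannians. Our circle representation is adapted from the $C_4$-representation in \cite{KL}, and the resulting binomial sum is theirs.

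We know of no earlier proof of Theorem \ref{equality}. Ours uses the Euler class argument of Atiyah and Bott \cite[\S13]{AB} and the calculation for $BO(r)$ of Kitchloo and Wilson \cite{KW}. The reduction to odd $m$ is due to Kuhn and Lloyd \cite[Theorem 1.9]{KL}, and we reprove it by Atiyah duality.

\section{The proofs of Theorems \ref{collapse} and \ref{lower}}\label{proofs}

We use the following standard facts \cite{Wu,Ya}.
\begin{enumerate}
\item $k_n(X\times Y)=k_n(X)k_n(Y)$. If $X$ has only even cells, then $k_n(X)$ is the number of cells.
\item For $n\ge1$, the AHSS has $E_2=H^*(X)[v_n^{\pm1}]$, and its first possible differential is $d_{2^{n+1}-1}=v_nQ_n$. Hence $k_n(X)\le k_{Q_n}(X)$. The operation $Q_n$ is a derivation, and $Q_n(x)=x^{2^{n+1}}$ when $|x|=1$.
\end{enumerate}

\subsection{Proof of Theorem \ref{collapse}}

If $n=0$, the Grassmannian is a point or a circle. So let $n\ge1$. The AHSS of $X$ collapses at $E_2$ exactly when $k_n(X)=\dim H^*(X)$.

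It collapses for $\R P^{m-1}$: column $0$ splits off, and a differential from any other column lands in a column numbered at least $2^{n+1}\ge m$, which is zero. By (1), it also collapses for $(\R P^{m-1})^d$.

Let $Fl$ be the manifold of $d$-tuples of mutually orthogonal lines in $\R^m$. Inclusion and span give maps
\[
(\R P^{m-1})^d\xleftarrow{\ \iota\ }Fl\xrightarrow{\ \pi\ }\Gr_d(\R^m).
\]
Choosing the lines one at a time makes $Fl$ a tower of projective bundles over a point, and also over $\Gr_d(\R^m)$. Apply the projective bundle theorem to each tower. The first shows that $H^*(Fl)$ is generated by the classes $w_1$ of the $d$ lines, so $\iota^*$ is onto. The second shows that $\pi^*$ is injective.

Suppose inductively that $E_r=E_2$ for all three spaces. Then $d_r=0$ for $Fl$ because $\iota^*$ is onto, and so $d_r=0$ for $\Gr_d(\R^m)$ because $\pi^*$ is injective. Thus all differentials vanish. \qed

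\subsection{A fixed point inequality}

Let $T\subset\C$ be the circle group.

\begin{prop}\label{circle}
Let $T$ act smoothly on a closed manifold $X$, with every stabilizer equal to $1$, $\{\pm1\}$ or $T$. Then $k_n(X)\ge k_n(X^T)$.
\end{prop}

\begin{proof}
First note that, for all $r\ge1$,
\begin{equation}\label{rp}
k_n(\R P^{2r-1})\le 2^{n+1}.
\end{equation}
This is clear for $n=0$. For $n\ge1$, we have $Q_n(x^b)=b\,x^{b+2^{n+1}-1}$ in $\F[x]/(x^{2r})$. So the $Q_n$-homology is spanned by the $x^b$ with $b$ even and $b<2^{n+1}$, or with $b$ odd and $2r-2^{n+1}<b<2r$. There are at most $2^n$ of each kind.

For a $T$-space $Y$, put $Y_r=S^{2r-1}\times_TY$. The bundle $X_r\to\C P^{r-1}$ has fiber $X$ and its base has $r$ cells, so $X_r$ has a filtration whose $r$ quotients are suspensions of $X_+$. The long exact sequences give
\[
k_n(X_r)\le r\,k_n(X).
\]

A closed smooth $T$-manifold is a finite $T$-CW complex \cite{Il}. So $X$ is obtained from $X^T$ by attaching some number $c$ of cells $T/H\times D^e$, with $H=1$ or $\{\pm1\}$. Hence $X_r$ is obtained from $(X^T)_r=\C P^{r-1}\times X^T$ by $c$ attachments, each with cofiber a suspension of $S^{2r-1}_+$ or of $\R P^{2r-1}_+$. By \eqref{rp}, each attachment changes $k_n$ by at most $2^{n+1}$. Therefore
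\[
r\,k_n(X^T)=k_n(\C P^{r-1}\times X^T)\le k_n(X_r)+2^{n+1}c\le r\,k_n(X)+2^{n+1}c .
\]
Since $c$ does not depend on $r$, we may divide by $r$ and let $r\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

Put $a=2^{n+1}-\epsilon$. Regard $\R^m=\R^a\oplus\C^l$ as a module over the real algebra $\R\times\C$, and let $z\in T$ act as $(1,z)$.

If $z\ne\pm1$, then $(1,z)$ generates this algebra, since its minimal polynomial has degree 3. A plane preserved by such a $z$ is therefore a submodule, that is, the sum of a real subspace of $\R^a$ and a complex subspace of $\C^l$. Every submodule is preserved by all of $T$. So Proposition \ref{circle} applies, and
\[
\Gr_d(\R^m)^T=\bigsqcup_i\ \Gr_{d-2i}(\R^a)\times\Gr_i(\C^l).
\]
The complex Grassmannian $\Gr_i(\C^l)$ has $\binom li$ cells, all even. By (1) and Theorem \ref{collapse},
\[
k_n(\Gr_d(\R^m))\ge k_n(\Gr_d(\R^m)^T)=\sum_i\binom a{d-2i}\binom li. \qed
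\]

\section{The equivariant $Q_n$-homology: background material}\label{equivariant}

We now begin the proof of Theorem \ref{equality}. Fix $n\ge1$ and put $s=2^n-1$. By Theorem \ref{lower} and (2), it suffices to show that
\begin{equation}\label{goal}
k_{Q_n}(\Gr_d(\R^m))\le\text{the coefficient of $t^d$ in }(1+t)^{2^{n+1}-\epsilon}(1+t^2)^l .
\end{equation}

We write $P(M)$ for the Poincar\'e series, in $z$, of a graded vector space $M$, and compare series coefficientwise. Put $[r]=\prod_{a=1}^r(1-z^{2a})$, and let $\binom rj_q$ be the Gaussian binomial coefficient.

\subsection{The spaces $BO(r)$ and $MO(r)$}

Let $Y_{0,r}=BO(r)_+$ and $Y_{1,r}=MO(r)$.

\begin{lem}\label{BO}
For $e\in\{0,1\}$,
\[
P(\widetilde H^*(Y_{e,r};Q_n))=\sum_{j=0}^{\min(r,s)} z^{j(j+1)}\binom sj_{z^2}P(\widetilde H^*(Y_{e,r-j};\Q)).
\]
\end{lem}

\begin{proof}
We follow \cite{KW}. The ring $\bigoplus_r\widetilde H_*(Y_{e,r})$ is $\F[b_a:a\ge e]$, where $|b_a|=a$ and $r$ is the polynomial degree. The derivation $Q_n$ sends $b_{2a}$ to $b_{2a-2s-1}$ for $a>s$, and kills the other generators. Its homology is thus polynomial on the $b_{2a}$ with $e\le a\le s$ and the $b_{2a}^2$ with $a>s$. With $t$ recording $r$, the generating series is
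\[
\prod_{a=1}^s(1+z^{2a}t)\ \cdot\ (1-t)^{e-1}\prod_{a\ge1}(1-z^{4a}t^2)^{-1}.
\]
The first product is $\sum_jz^{j(j+1)}\binom sj_{z^2}t^j$. The rest is $\sum_rP(\widetilde H^*(Y_{e,r};\Q))t^r$. Indeed, $H^*(BO(r);\Q)$ is polynomial on $\lfloor r/2\rfloor$ Pontryagin classes, while $\widetilde H^*(MO(r);\Q)$ is the ideal generated by the top one for $r$ even, and is zero for $r$ odd.
\end{proof}

\subsection{A stratification}

Until the end of \S\ref{odd}, let $m=2k+1$ with $k=s+l$. Let $E$ be $\C^k$ regarded as a real vector space, and let $G=GL_k(\C)\simeq U(k)$ act on $X=\Gr_d(E\oplus\R)$. Let $C=H^*_G(X)$ be the Borel cohomology. For $0\le j\le j_0=\min(s,d,m-d)$, put
\[
\Pi_j=z^{j(j+1)}\binom sj_{z^2}\binom{k-j}{\lfloor(d-j)/2\rfloor}_{z^4}\frac1{[k-j]} .
\]

\begin{prop}\label{series}
$P(H(C,Q_n))\le\sum_{j=0}^{j_0}\Pi_j$.
\end{prop}

\begin{proof}
Given a plane in $X$, let $W$ be its projection to $E$, of dimension $d-e$. The set $\{e=0\}$ is open, and is a $G$-vector bundle over $\Gr_d(E)$. The set $\{e=1\}$ is $\Gr_{d-1}(E)$, with normal space $E/W$ at $W$.

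Let $W_0=W\cap\sqrt{-1}\,W$ and $W_1=W+\sqrt{-1}\,W$. Let $i,r,i'$ be the complex dimensions of $W_0$, $W_1/W_0$ and $E/W_1$, so that
\[
e+2i+r=d,\qquad i+r+i'=k .
\]
As $W/W_0$ is a real form of $W_1/W_0$, the $W$ with given $(i,r,i')$ form one $G$-orbit. The stabilizer is block triangular, with diagonal blocks $GL_i(\C)$, $GL_r(\R)$ and $GL_{i'}(\C)$. A tangent vector $W\to E/W$ comes from a complex endomorphism of $E$ exactly when the induced map $W_0\to E/W_1$ is complex linear. So the normal space to the orbit is the complex vector space of antilinear maps $W_0\to E/W_1$.

Stratify $X$ by $(e,i,r,i')$. The Borel construction of a stratum is equivalent to $BU(i)\times BU(i')\times BO(r)$. Writing $\gamma$ for the canonical bundles, its normal bundle is $\nu\oplus e\gamma_r$, where
\[
\nu=\operatorname{Hom}_\C(\bar\gamma_i,\gamma_{i'})\oplus e\gamma_{i'}.
\]
The normal Thom space is thus $\Th(\nu)\wedge Y_{e,r}$. Here $\Th(\nu)$ has only even cells and depends only on $(e,i,i')$.

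Add the strata in lexicographic order of $(e,i)$, so that each partial union is open. Each normal bundle has nonzero mod 2 Euler class. This class lies in a polynomial ring, so multiplication by it is injective, and the Thom--Gysin sequences are short exact. Hence $C$ has a $Q_n$-stable filtration with quotients $\widetilde H^*(\Th(\nu)\wedge Y_{e,r})$, and
\begin{equation}\label{strata}
P(H(C,Q_n))\le\sum_{\text{strata}}P(\widetilde H^*(\Th(\nu)))\,P(\widetilde H^*(Y_{e,r};Q_n)).
\end{equation}

Rationally, all these Thom spaces have even cohomology. So the same sum with $\Q$ in place of $Q_n$ equals
\begin{equation}\label{rational}
P(H_G^*(X;\Q))=\binom k{\lfloor d/2\rfloor}_{z^4}\frac1{[k]} .
\end{equation}
Here we use that $H^*(\Gr_d(\R^{2k+1});\Q)$ has Poincar\'e polynomial $\binom k{\lfloor d/2\rfloor}_{z^4}$ (see \cite[Theorem 5.1]{CK}), so that the Serre spectral sequence over $BG$ collapses.

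Now substitute Lemma \ref{BO} into \eqref{strata}. Strata with $r\ge j$ exist only if $j\le\min(d,m-d)$. They then correspond, by $r\mapsto r-j$, to all the strata for the pair $(k-j,d-j)$. By \eqref{rational} for that pair, the terms with index $j$ add up to $\Pi_j$.
\end{proof}

\section{Results about $H^*(\Gr_d(\R^m);Q_n)$ when $m$ is odd}\label{odd}

We deform $Q_n$ so that its homology can be detected by evaluating polynomials. Proposition \ref{series} will show that these evaluations miss nothing.

\subsection{A deformation of $Q_n$}

Let $S=H^*(BO(d)\times BO(m-d))$. This is the polynomial ring on the coefficients of
\[
p(x)=\prod_{a\le d}(x+x_a)\quad\text{and}\quad\bar p(x)=\prod_{d<a\le m}(x+x_a),\qquad |x_a|=1 .
\]
The standard presentation for a Grassmann bundle gives $C=S/I$, where $I$ is generated by the coefficients of the even powers of $x$ in $f=p\bar p$. Over $C$ we have $f=x\,g(x^2)$, where $g(y)=y^k+g_1y^{k-1}+\dots+g_k$ and the $g_a$ are the mod 2 Chern classes. The ring $C$ is free over $\F[g_1,\dots,g_k]$, and $C/(g_1,\dots,g_k)=H^*(X)$.

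Adjoin variables $h_a$ of degree $2a$, and put $h(y)=y^s+h_1y^{s-1}+\dots+h_s$. Let $D$ be the derivation with
\[
D(x_a)=x_a^2\,h(x_a^2),\qquad D(h_a)=0 .
\]
It satisfies $D^2=0$, preserves $S[h_1,\dots,h_s]$, and reduces to $Q_n$ when the $h_a$ are set to zero. For $u=p$, $\bar p$ or $f$, applying $D$ to the coefficients of $u$ gives
\begin{equation}\label{rem}
Du=\text{the remainder of }x^2h(x^2)\,u'(x)\text{ on division by }u(x).
\end{equation}
Indeed, both sides have degree less than $\deg u$ and agree at the roots of $u$.

Modulo $I$ we have $xf'=f$, and so $Df=0$. Thus $D$ acts on $\widetilde C=C[h_1,\dots,h_s]$, linearly over
\[
B=\F[g_1,\dots,g_k,h_1,\dots,h_s].
\]
Let $H=H(\widetilde C,D)$. Filtering by powers of $(h_1,\dots,h_s)$ and using Proposition \ref{series} gives
\begin{equation}\label{PH}
P(H)\le\sum_{j=0}^{j_0}\Pi_j/[s].
\end{equation}

\subsection{The structure of $H$}

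For $0\le j\le j_0$, write $d-j=2i+e$ with $e\in\{0,1\}$, and put $i'=k-j-i\ge0$. Take lists $\alpha,\beta,\beta',\tau$ of degree one variables, of lengths $j,i,i',s-j$. Write $\rt\alpha=\prod_a(x+\alpha_a)$, and similarly for the other lists. Define a ring map $\phi_j:\widetilde C\to\F[\alpha,\beta,\beta',\tau]$ by
\[
p\mapsto x^e\rt\alpha\rt\beta^2,\qquad
\bar p\mapsto x^{1-e}\rt\alpha\rt{\beta'}^2,\qquad
h(x^2)\mapsto\rt\alpha^2\rt\tau^2 .
\]
This does kill $I$, and it sends $g(x^2)$ to $\rt\alpha^2\rt\beta^2\rt{\beta'}^2$.

After applying $\phi_j$, the polynomial $\rt\beta^2$ divides $p'$ and $x^e\rt\alpha$ divides $x^2h(x^2)$. So $\phi_j(Dp)=0$ by \eqref{rem}, and likewise $\phi_j(D\bar p)=0$. Hence $\phi_jD=0$, and $\phi_j$ is defined on $H$.

Let $B_j$ be the ring of polynomials in the squares of these variables that are symmetric in each of $\alpha$, $\tau$ and $\beta\cup\beta'$. It is a $B$-algebra through $\phi_j$. By long division, it is generated over $B$ by the coefficients of $\rt\alpha^2$. Put
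\[
\delta(\alpha)=\prod_a\alpha_a\prod_{a<b}(\alpha_a+\alpha_b),\qquad
M_j=\sum_\lambda B_j\cdot\delta(\alpha)^2s_\lambda(\beta)^4,
\]
where $s_\lambda$ runs over the Schur polynomials of the partitions in an $i\times i'$ box.

\begin{lem}\label{free}
$M_j$ is free over $B_j$ on these $\binom{k-j}i$ generators. Consequently $P(M_j)=\Pi_j/[s]$.
\end{lem}

\begin{proof}
By symmetry, a $B_j$-linear relation among the $s_\lambda(\beta)^4$ persists when $\beta$ is replaced by any $i$-element subset of $\beta\cup\beta'$. Consider the square matrix of values of the $s_\lambda$ on these subsets. By the bialternant formula, it is the $i$th exterior power of a Vandermonde matrix with its columns rescaled, so it is nonsingular. In characteristic 2, raising its entries to the fourth power keeps it nonsingular. So the relation is trivial.

The formula for $P(M_j)$ follows, since $|\delta(\alpha)^2|=j(j+1)$ and $P(B_j)=1/([j][s-j][k-j])$.
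\end{proof}

\begin{prop}\label{filtration}
The $B$-module $H$ has a finite filtration with quotients $M_0,\dots,M_{j_0}$.
\end{prop}

\begin{proof}
Let $F_j=\bigcap_{j'<j}\ker\phi_{j'}\subset H$, so that $F_0=H$ and $F_j/F_{j+1}\cong\phi_j(F_j)$. We claim that $\phi_j(F_j)\supset M_j$.

Given symmetric polynomials $\psi$ in $j$ variables and $\chi$ in $d-j$ variables, put
\[
\theta=\sum_J\delta(x_J)\,\psi(x_J)\,\chi(x_{J^c})\in S,
\]
where $J$ runs over the $j$-element subsets of $\{1,\dots,d\}$ and $J^c$ is the complement there. Being a square, $\theta^2$ is a $D$-cycle.

To compute $\phi_{j'}(\theta)$, substitute the roots of $\phi_{j'}(p)$ for $x_1,\dots,x_d$. These are the $j'$ variables $\alpha_a$ once each, the $\beta_a$ twice each, and possibly $0$. A term vanishes if $x_J$ contains $0$ or both copies of some $\beta_a$. The remaining terms in which $x_J$ contains some $\beta_a$ cancel in pairs, by exchanging the two copies of the first such $\beta_a$. Only terms with $x_J\subset\alpha$ survive.

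So $\phi_{j'}(\theta)=0$ for $j'<j$, while $\phi_j(\theta)$ is $\delta(\alpha)\psi(\alpha)$ times the value of $\chi$ on the roots of $x^e\rt\beta^2$. The coefficients of $\rt\beta^2$ are the squares of the elementary symmetric polynomials in $\beta$, so we can choose $\chi$ to make this value $s_\lambda(\beta)^2$. Then $\theta^2\in F_j$ and
\[
\phi_j(\theta^2)=\psi(\alpha)^2\,\delta(\alpha)^2s_\lambda(\beta)^4 .
\]
These elements span $M_j$ over $B$, which proves the claim.

By \eqref{PH} and Lemma \ref{free}, we now have
\[
P(H)\ge\sum_jP(\phi_j(F_j))\ge\sum_jP(M_j)\ge P(H).
\]
Equality holds throughout, so $F_j/F_{j+1}\cong M_j$ and $F_{j_0+1}=0$.
\end{proof}

\subsection{Proof of Theorem \ref{equality} for odd $m$}

Let $K$ be the finite Koszul resolution of $\F$ over $B$. As $\widetilde C$ is $B$-free and $\widetilde C\otimes_B\F=(H^*(X),Q_n)$, the total homology of $K\otimes_B\widetilde C$ is $H^*(X;Q_n)$. Filtering by Koszul degree gives a spectral sequence from $\Tor^B(H,\F)$ to this homology. By Lemma \ref{free} and Proposition \ref{filtration},
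\[
k_{Q_n}(X)\le\dim\Tor^B(H,\F)\le\sum_{j=0}^{j_0}\binom{k-j}{\lfloor(d-j)/2\rfloor}\dim\Tor^B(B_j,\F).
\]

By long division, $g_1,\dots,g_{k-j}$ can replace the coefficients of $\rt\beta^2\rt{\beta'}^2$ as polynomial generators of $B_j$. The polynomial ring on the coefficients of $\rt\alpha^2$ and $\rt\tau^2$ is free of rank $\binom sj$ over the one on the coefficients of their product. So $B_j$ is free of rank $\binom sj$ over $\F[g_1,\dots,g_{k-j},h_1,\dots,h_s]$. Hence $\Tor^B(B_j,\F)$ is computed by the Koszul complex of the remaining $j$ generators of $B$, acting on a space of dimension $\binom sj$. Its dimension is at most $2^j\binom sj$.

Thus $k_{Q_n}(X)$ is at most the coefficient of $t^d$ in
\[
\sum_{j=0}^s\binom sj(2t)^j(1+t)(1+t^2)^{k-j}=(1+t)^{2s+1}(1+t^2)^{k-s}.
\]
This is \eqref{goal} for $\epsilon=1$. \qed

\section{Results about $H^*(\Gr_d(\R^m);Q_n)$ when $m$ is even}\label{even}

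\begin{proof}[Proof of Theorem \ref{equality} for even $m$]
We may assume that $0<d<m$. Let $M=\Gr_{d-1}(\R^{m-1})$, with canonical bundle $\gamma$. The planes containing the last coordinate axis form a copy of $M$ in $\Gr_d(\R^m)$. Its normal bundle is $\gamma^\perp$, and its complement retracts to $\Gr_d(\R^{m-1})$. Since Stiefel--Whitney classes generate $H^*(\Gr_d(\R^{m-1}))$, we get a short exact sequence
\[
0\to\widetilde H^*(\Th(\gamma^\perp))\to H^*(\Gr_d(\R^m))\to H^*(\Gr_d(\R^{m-1}))\to0 .
\]

The operation $Q_n$ multiplies the Thom class of a virtual bundle $\xi$ by a class $\omega(\xi)$. This class is additive in $\xi$, and equals $w_1(\xi)^{2s+1}$ for a line bundle. By the splitting principle, $\omega(\gamma\otimes\gamma)=\sum_{a,b}(x_a+x_b)^{2s+1}=0$. Since $TM\oplus(\gamma\otimes\gamma)\cong(m-1)\gamma$ and $m-1$ is odd,
\[
\omega(-TM)=\omega(\gamma)=\omega(\gamma^\perp).
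\]
So $\Th(\gamma^\perp)$ and $\Th(-TM)$ have the same $Q_n$-homology up to a shift. By Atiyah duality \cite{At}, $\Th(-TM)$ is the Spanier--Whitehead dual of $M_+$. As $Q_n$ is its own conjugate, this $Q_n$-homology has dimension $k_{Q_n}(M)$. Therefore
\[
k_{Q_n}(\Gr_d(\R^m))\le k_{Q_n}(\Gr_d(\R^{m-1}))+k_{Q_n}(\Gr_{d-1}(\R^{m-1})).
\]
By the odd case, the right side is the coefficient of $t^d$ in $(1+t)^{2s+2}(1+t^2)^l$. This is \eqref{goal} for $\epsilon=0$.
\end{proof}

\end{document}
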